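# Regions of existence of motions and bifurcation diagrams for the generalized tops of real semisimple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values of the first integrals are attained, and which are critical, for the Reyman–Semenov-Tian-Shansky top of an arbitrary real semisimple Lie algebra. For quasi-split algebras the attained values are given by one matrix inequality on a line. For every real form, the attained and the critical values whose discriminant is not identically zero are given by this inequality and by conditions at finitely many points. These conditions are solved explicitly for the tops of $so(3,2)$ and $sl(n,\mathbb R)$. Kharlamov's description of the bifurcation diagram of the Kowalevski top in a double field is a special case.

## 1. Preliminaries

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a real semisimple Lie algebra, with involution $\theta$ and Killing form $\langle\,,\rangle$. Let $K$ be the connected group of inner automorphisms with Lie algebra $\mathfrak k$, and fix $A,B\in\mathfrak p$. The generalized top [2] is the system
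$$\dot S=[S,M],\qquad \dot M=[S,A],\qquad (M,S)\in P=\mathfrak k\times K\!\cdot\!B. \tag{1}$$
It is Hamiltonian for the Lie–Poisson bracket of $\mathfrak k\ltimes\mathfrak p$, with energy $-\frac12\langle M,M\rangle-\langle A,S\rangle$. Its Lax form is
$$\dot Y=[Y,M+zA],\qquad Y(z)=S+zM+z^2A. \tag{2}$$
We identify the points of $P$ with the polynomials $Y$.

Let $\sigma$ and $\rho=\sigma\theta$ be the conjugations of $\mathfrak g_{\mathbb C}$ with respect to $\mathfrak g$ and to $\mathfrak u=\mathfrak k\oplus i\mathfrak p$. Let $G$ be the adjoint group of $\mathfrak g_{\mathbb C}$, and let $G_{\mathbb R}$ and $U$ be its subgroups commuting with $\sigma$ and with $\rho$. Elements of $i\mathfrak u$ are called *Hermitian*. An element is *regular* if its centralizer has dimension $q=\operatorname{rank}\mathfrak g_{\mathbb C}$. Standard structure theory is used as in [15].

A $\mathfrak g_{\mathbb C}$-valued function is *symmetric* if
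$$X(\bar z)=\sigma X(z),\qquad X(-z)=-\theta X(z). \tag{3}$$
These relations express invariance under the group $\Gamma$ generated by $z\mapsto\bar z$ and $z\mapsto-z$. A symmetric function lies in $\mathfrak g$ on the real axis and is Hermitian on the imaginary axis. The symmetric polynomials of degree at most two form the space $V=\mathfrak p+z\mathfrak k+z^2\mathfrak p$.

Choose homogeneous generators $\chi=(\chi_1,\dots,\chi_q)$ of the invariant polynomials, of degrees $d_j$. We take them real on $i\mathfrak u$ and such that $\chi_j(-\theta X)=\varepsilon_j\chi_j(X)$ with $\varepsilon_j=\pm1$. The integral map is
$$J(Y)=f,\qquad f(z)=\chi(Y(z)).$$
Near $z=\infty$ we always put $w=1/z$ and replace $X$ and $f_j$ by $w^2X(1/w)$ and $w^{2d_j}f_j(1/w)$.

The map $J$ takes values in the affine space $\mathcal F$ of polynomial tuples $f$ such that $f_j$ has degree at most $2d_j$, has parity $\varepsilon_j$ and is real on the imaginary axis, and $f(0)=\chi(B)$, $f(\infty)=\chi(A)$. The *discriminant* $\Delta_f(z)$ is the product of all roots evaluated on a semisimple element with invariants $f(z)$. It is a polynomial in $z$, and it is not identically zero if $A$ or $B$ is regular.

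The bracket may have Casimir functions on $P$. Moreover, the projection $\Lambda$ of $M$ to the centralizer of $A$ in $\mathfrak k$ is a linear integral. Critical points are therefore understood after reduction. Let $T_Y\subset V$ be the space of variations tangent to the symplectic leaf and preserving $\Lambda$:
$$\delta A=0,\qquad \delta S=[\xi_0,S],\qquad \delta M=[\xi_0,M]+[\xi_1,S]\in[\mathfrak p,A]\qquad(\xi_0\in\mathfrak k,\ \xi_1\in\mathfrak p). \tag{4}$$
The tangent space of the reduced phase space is $T_Y/(T_Y\cap[\mathfrak k,Y])$. Denote its dimension by $2n_Y$. The point $Y$ is *critical* if $\operatorname{rank}dJ|_{T_Y}<n_Y$. The *bifurcation diagram* $\Sigma$ is the $J$-image of the set of critical points.

For $\mathfrak g=so(3,2)$ and a special $A$, the reduced system is the Kowalevski gyrostat in a double field [3]. For zero gyrostatic momentum, Kharlamov [1] found the inequalities that cut $\Sigma$ out of the discriminant surfaces. His method was to list all motions of rank 0 and 1. Kharlamov and Ryabov [4] developed this into a topological atlas. For the gyrostat, the surfaces were found in [5], and the existence of motions of rank 1 was studied in [6]. Critical points have been related to singular spectral curves by Izosimov [8] for matrix polynomials and by Konyaev [9] for argument shift systems. These works do not decide which real values are attained or critical for the general system (1).

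Below we solve this problem for all $\mathfrak g,A,B$ without finding any motions. Theorems 1 and 2 describe $J(P)$, and Theorem 4, the main result, describes $\Sigma$. Values with $\Delta_f\equiv0$ are covered only by Theorem 2. We do not enumerate the types of isoenergetic sections of $\Sigma$.

The proof of Theorem 1 builds on the construction of Hermitian determinantal representations [10] by spectral factorization [11]. The additional feature here is a second axis, on which the values must lie in a prescribed noncompact real form. The rank computation in Section 3 adapts the deformation theory of Higgs bundles [16].

We need four known facts. Define the polynomial matrix $\Pi$ by $\Pi_{ij}(\chi(X))=\langle\nabla\chi_i(X),\nabla\chi_j(X)\rangle$.

**Proposition 1** [12]. *A point $c\in\mathbb R^q$ lies in $\chi(i\mathfrak u)$ if and only if $\Pi(c)$ is positive semidefinite.*

We call $f$ *hyperbolic* if
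$$\Pi(f(it))\geqslant0\quad\text{for all }t\in\mathbb R. \tag{5}$$
Every $f\in J(P)$ is hyperbolic, since $Y(it)$ is Hermitian.

**Proposition 2** [13]. *If $(e,h,e')$ is a principal $sl_2$-triple, then $\chi$ maps the slice $e+\ker\operatorname{ad}e'$ isomorphically onto $\mathbb C^q$.*

Denote the inverse map by $\kappa$. If $\mathfrak g$ is quasi-split, the triple can be taken in $\mathfrak g$. The slice is then $\sigma$-stable, so $\kappa(f(\tau))\in\mathfrak g$ for real $\tau$.

A *lift* of $f$ is a function $X$ with $\chi(X(z))=f(z)$. The next statement is a form of Rellich's theorem; compare [14].

**Proposition 3.** *Let $f$ be hyperbolic and let $\mathfrak c\subset\mathfrak g_{\mathbb C}$ be a $\rho$-stable Cartan subalgebra. Near each point of $i\mathbb R\cup\{\infty\}$ there is a holomorphic lift with values in $\mathfrak c$. It is Hermitian on the imaginary axis.*

*Proof.* The fibres of $\chi|_{\mathfrak c}$ are orbits of the Weyl group $W$. Hence every element of $\mathfrak c$ with invariants in $\chi(i\mathfrak u)$ is Hermitian. Write $z=z_0+it$ and take a Puiseux lift $\sum\nu_kt^{k/n}$. All its determinations at real $t$ are Hermitian, so both $\nu_k$ and $e^{i\pi k/n}\nu_k$ are Hermitian. Thus $\nu_k=0$ unless $n$ divides $k$. ∎

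**Proposition 4.** *Two elements of $\mathfrak p$ with the same invariants are $K$-conjugate.*

*Proof.* Conjugate both into the closed positive chamber of a maximal abelian subspace of $\mathfrak p$. For a compatible ordering of the roots of $\mathfrak g_{\mathbb C}$ they are dominant and $W$-conjugate, hence equal. ∎

## 2. Existence of motions with given integral constants

Let $f\in\mathcal F$ and $\Delta_f\not\equiv0$. A *germ* will mean a germ of a holomorphic lift of $f$. A germ at a positive point is *real* if it takes values in $\mathfrak g$ on the real axis. A germ is *non-regular* if its value at its centre is non-regular.

Let $\tau_1<\dots<\tau_N$ be the positive zeros of $\Delta_f$. They divide $(0,\infty)$ into intervals $I_0,\dots,I_N$. If $X\in\mathfrak g$ and $\chi(X)=f(\tau)$ with $\tau\in I_j$, then the centralizer $\mathfrak c$ of $X$ in $\mathfrak g$ is a Cartan subalgebra. Since $\chi$ is a covering on the regular part of $\mathfrak c_{\mathbb C}$, there is a unique analytic lift $\mu:I_j\to\mathfrak c_{\mathbb C}$ through $X$. By uniqueness it lies in $\mathfrak c$.

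The $G_{\mathbb R}$-conjugacy class of $\mu$ is called a *class over $I_j$*. The classes over $I_j$ correspond to the finitely many $G_{\mathbb R}$-orbits in $\mathfrak g\cap\chi^{-1}(f(\tau))$. The class is constant along any continuous lift $I_j\to\mathfrak g$, because the action map $G_{\mathbb R}\times\mathfrak c\to\mathfrak g$ is a submersion at regular elements.

A *chain* consists of classes $\Omega_0,\dots,\Omega_N$ over $I_0,\dots,I_N$ and of real germs at $\tau_1,\dots,\tau_N$. The germ at $\tau_j$ must belong to $\Omega_{j-1}$ on the left and to $\Omega_j$ on the right.

Suppose that $f$ is hyperbolic. Represent $\Omega_0$ by a lift $\mu_0$ in a $\theta$-stable Cartan subalgebra. On a short interval $(0,\epsilon)$ it differs from the lift of Proposition 3 by an element of $W$. So it extends holomorphically to $z=0$. The extension is real on the real axis and Hermitian on the imaginary axis, and is therefore symmetric. In the same way $\Omega_N$ has a symmetric representative $\mu_N$ near $\infty$.

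**Theorem 1.** *Let $f\in\mathcal F$ and $\Delta_f\not\equiv0$. Then $f\in J(P)$ if and only if $f$ is hyperbolic and has a chain.*

*Moreover, for a hyperbolic $f$ one may prescribe any chain and any germs at the zeros of $\Delta_f$ in the open first quadrant. There is then a point $Y\in J^{-1}(f)$ that has the prescribed classes and whose germs are holomorphically conjugate to the prescribed ones.*

*Proof.* A point of $J^{-1}(f)$ itself defines a chain, so the conditions are necessary. Germs in the open quadrant always exist, for example $\kappa(f(z))$. It remains to prove the second assertion.

*Step 1: a smooth symmetric lift.* Let $Z$ consist of $0$, $\infty$ and the zeros of $\Delta_f$. Choose holomorphic lifts on small discs around the points of $Z$ in the closed first quadrant:

- at $\tau_j$ and in the open quadrant, the prescribed germs;
- at nonzero imaginary points, the lifts of Proposition 3;
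- at $0$ and $\infty$, the lifts $\mu_0$ and $\mu_N$.

Each of these is invariant under the stabilizer of its centre in $\Gamma$. They therefore determine a symmetric lift near $Z$.

Outside $Z$ the sets $\chi^{-1}(f(z))$ form a smooth fibre bundle. Its fibre is the quotient of $G$ by a maximal torus, which is connected and simply connected.

We first extend the lift along the positive axis. At the ends of the segment of $I_j$ between two discs, the values are $c'\mu_j$ and $c''\mu_j$, where $\mu_j$ represents $\Omega_j$ and $c',c''\in G_{\mathbb R}$. Going from left to right, conjugate each new germ by a constant element of $G_{\mathbb R}$ so that $c''$ lies in the component of $c'$. A path from $c'$ to $c''$ then gives a real lift on the segment. For the germ at $\infty$, take the constant in $G_{\mathbb R}\cap U$. This group meets every component of $G_{\mathbb R}$ and commutes with $\sigma$ and $\theta$, so the germ stays symmetric.

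Over the imaginary segments between the discs, the Hermitian elements of each fibre form one $U$-orbit. It is connected, and it is nonempty by (5). Hence the lift extends over these segments with Hermitian values.

The lift is now given on the boundary of the planar region obtained by removing the discs from the quadrant. It extends over this region because the fibre is simply connected. Relations (3) extend it to the sphere.

To make it smooth, approximate it by a smooth map that agrees with it near $Z$, average over $\Gamma$, and project each value to the nearest point of the fibre in the norm $|X|^2=-\langle X,\rho X\rangle$. We obtain a smooth symmetric lift $\Phi$ that is holomorphic near $Z$.

*Step 2: a holomorphic structure.* Outside $Z$ the element $\Phi(z)$ is regular semisimple, and $\chi(\Phi)$ is holomorphic. Thus $\bar\partial\Phi$ takes values in $\ker d\chi_\Phi=[\mathfrak g_{\mathbb C},\Phi]$. There is a unique $(0,1)$-form $\eta$ with values in $[\mathfrak g_{\mathbb C},\Phi]$ such that
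$$\bar\partial\Phi+[\eta,\Phi]=0. \tag{6}$$
It vanishes near $Z$, so it is smooth on the sphere.

On a Riemann surface the operator $\bar\partial+\operatorname{ad}\eta$ defines a holomorphic structure on the trivial smooth bundle with fibre $\mathfrak g_{\mathbb C}$. Call this bundle $\mathcal E$. Its bracket and Killing form are holomorphic, and by (6) $\Phi$ is a holomorphic section of $\mathcal E\otimes\mathcal O(2)$. Uniqueness makes $\eta$ equivariant. Consequently, if $X$ is a holomorphic section of $\mathcal E$, so are $\sigma X(\bar z)$, $\theta X(-z)$ and $\rho X(-\bar z)$.

*Step 3: the bundle is trivial.* For a global holomorphic section $X$, the function $\langle X(z),\rho X(-\bar z)\rangle$ is holomorphic on the sphere, hence constant. On the imaginary axis it equals $-|X|^2$. So a section that vanishes at one point vanishes on this axis, and therefore everywhere.

By the Birkhoff–Grothendieck theorem, $\mathcal E=\bigoplus\mathcal O(k_i)$. We have just shown that no $k_i$ is positive, and $\sum k_i=0$ because $\mathcal E$ is smoothly trivial. Hence all $k_i$ are zero.

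The evaluation maps $\mathrm{ev}_z:H^0(\mathcal E)\to\mathfrak g_{\mathbb C}$ are thus isomorphisms of Lie algebras. Put $\varphi(z)=\mathrm{ev}_0\,\mathrm{ev}_z^{-1}$. This automorphism depends continuously on $z$ and equals $1$ at $z=0$, so it lies in $G$. By Step 2,
$$\varphi(\bar z)=\sigma\varphi(z)\sigma,\qquad\varphi(-z)=\theta\varphi(z)\theta.$$
Near $Z$ the map $\varphi$ is holomorphic. The function $Y=\varphi\Phi$ is a symmetric holomorphic section of $\mathfrak g_{\mathbb C}\otimes\mathcal O(2)$. So $Y\in V$, $\chi(Y)=f$, and $Y$ has the prescribed classes and germs.

Finally, the extreme coefficients of $Y$ have invariants $\chi(B)$ and $\chi(A)$. By Proposition 4, a $K$-conjugate of $Y$ lies in $P$. ∎

The values $f(0)$ and $f(\infty)$ were used only in the last paragraph of the proof.

**Theorem 2.** *For any $\mathfrak g$, the set $J(P)$ is the closure of the set of hyperbolic $f\in\mathcal F$ that have $\Delta_f\not\equiv0$ and a chain. If $\mathfrak g$ is quasi-split, then $J(P)$ is the set of all $f\in\mathcal F$ satisfying (5).*

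*Proof.* The Killing form is an invariant and is positive definite on $i\mathfrak u$. Thus bounds on $f$ bound $Y(0)$ and $Y(\pm i)$. The map $Y\mapsto\chi(Y)$ is therefore proper on $V$, and $J(P)$ is closed. Since $\mathfrak k$ contains regular semisimple elements, $Y(1)=S+A+M$ is regular semisimple for generic $M$. The first assertion now follows from Theorem 1.

Let $\mathfrak g$ be quasi-split and $f$ hyperbolic. If $\Delta_f\not\equiv0$, the real lift $\kappa(f(\tau))$ gives a chain.

Suppose $\Delta_f\equiv0$. Fix a $\theta$- and $\rho$-stable Cartan subalgebra $\mathfrak c$. For $\mu\in\mathfrak c$, let $\varrho(\mu)$ be the half-sum of the positive coroots of the subsystem $\{\alpha:\alpha(\mu)=0\}$, for some choice of positive roots. All choices are conjugate under the stabilizer of $\mu$ in $W$. Hence, for real $\delta$, the value $\chi(\mu+\delta\varrho(\mu))$ depends only on $\chi(\mu)$. This operation commutes with the action of $-\theta$ and preserves $\chi(i\mathfrak u)$.

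Apply it to $f(z)$. Outside a finite set, $f$ has local holomorphic lifts in $\mathfrak c$ along which the subsystem is constant. There we obtain a single-valued holomorphic function $f_\delta$. It is bounded on bounded sets, and its $j$-th component is $O(|z|^{2d_j})$ at infinity. So $f_\delta$ is a hyperbolic polynomial tuple with the required degrees and parities.

For small $\delta\ne0$ its discriminant is not identically zero, because $\alpha(\varrho)\ne0$ on the subsystem. Steps 1–3 give $Y_\delta\in V$ with $\chi(Y_\delta)=f_\delta$. As $\delta\to0$ we have $f_\delta\to f$, so a subsequence of $Y_\delta$ converges to a lift of $f$ in $V$. Proposition 4 conjugates it into $P$. ∎

## 3. Drop of the rank of the integral map

Let $m_\alpha$ be the order of the zero of $\alpha(\mu_0)$ at $z=0$. We call the class $\Omega_0$ *degenerate* if some root has $m_\alpha\geqslant4$, or has $m_\alpha=3$ and is not compact imaginary. Here "compact imaginary" means that $\theta$ is the identity on the root space $\mathfrak g_\alpha$. Degeneracy of $\Omega_N$ is defined in the same way at $\infty$. There are no degenerate classes when $A$ and $B$ are regular.

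**Theorem 3.** *Let $Y\in P$, $f=J(Y)$ and $\Delta_f\not\equiv0$. The point $Y$ is critical if and only if $Y(z)$ is non-regular for some $z\ne0,\infty$, or one of its classes $\Omega_0,\Omega_N$ is degenerate.*

*Proof.* On the sphere put $\mathcal G=\mathfrak g_{\mathbb C}\otimes\mathcal O$. Let $\mathcal C$ and $\mathcal I$ be the kernel and the image sheaf of $\operatorname{ad}Y:\mathcal G\to\mathcal G(2)$. The kernel is a subbundle of rank $q$.

Let $\mathcal K\subset\mathcal O(2)$ be the subsheaf of sections vanishing to second order at $0$ and $\infty$. Multiplication by $dz/z^2$ identifies it with the canonical sheaf. Put
$$\mathcal T=\mathcal I+\mathcal G\otimes\mathcal K\subset\mathcal G(2).$$
The group $\Gamma$ acts on $\mathcal G(2)$ by (3) and on $\mathcal G$ through $\sigma$ and $\theta$. Since $dz/z^2$ is odd, its action on $\mathcal G\otimes\mathcal K$ is the natural action on 1-forms.

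The space $H^0(\mathcal T)^\Gamma$ consists of the $\delta Y\in V$ that equal $[\xi_0+z\xi_1,Y]$ modulo $z^2$ at $0$, and $[\zeta_0+w\zeta_1,Y]$ modulo $w^2$ at $\infty$. Here $\xi_0,\zeta_0\in\mathfrak k$ and $\xi_1,\zeta_1\in\mathfrak p$. Subtracting $[\zeta_0,Y]$ gives exactly the conditions (4). Thus $H^0(\mathcal T)^\Gamma=T_Y+[\mathfrak k,Y]$, and
$$2n_Y=\dim H^0(\mathcal T)^\Gamma/[\mathfrak k,Y].$$

The sheaf $\mathcal I$ is orthogonal to $\mathcal C$, so pairing with $\mathcal C$ gives a surjection $\mathcal T\to\mathcal C^*\otimes\mathcal K$. Denote its kernel by $\mathcal T_0$. At a regular semisimple value of $Y$ we have $\ker d\chi=\mathcal C^\perp$. Hence $H^0(\mathcal T_0)$ is the kernel of the differential of $Y\mapsto\chi(Y)$ on $H^0(\mathcal T)$.

The quotient $\mathcal Q=\mathcal T_0/\mathcal I$ is a torsion sheaf. Since $\mathcal I$ is a quotient of $\mathcal G$, we have $H^1(\mathcal I)=0$, and then $H^1(\mathcal T_0)=0$. This gives the exact sequences
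$$0\to H^0(\mathcal T_0)\to H^0(\mathcal T)\to H^0(\mathcal C^*\otimes\mathcal K)\to0,$$
$$0\to H^0(\mathcal I)\to H^0(\mathcal T_0)\to H^0(\mathcal Q)\to0,$$
$$\mathfrak g_{\mathbb C}\to H^0(\mathcal I)\to H^1(\mathcal C)\to0.$$
Take $\Gamma$-invariants. The first sequence shows that $\operatorname{rank}dJ|_{T_Y}=\dim H^0(\mathcal C^*\otimes\mathcal K)^\Gamma$. By Serre duality, which is equivariant, this also equals $\dim H^1(\mathcal C)^\Gamma$. Adding dimensions, we get
$$n_Y-\operatorname{rank}dJ|_{T_Y}=\tfrac12\dim H^0(\mathcal Q)^\Gamma. \tag{7}$$
The real dimension of the $\Gamma$-invariants equals the complex dimension of the invariants of $z\mapsto-z$. It remains to find where these are nonzero.

At a point $z_0\ne0,\infty$, the stalk of $\mathcal Q$ is the torsion of the cokernel of $\operatorname{ad}Y$. It is nonzero exactly when $Y(z_0)$ is non-regular. Since $-z_0\ne z_0$, such a stalk always contributes to (7).

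Consider $z=0$. The fibre $\mathfrak c$ of $\mathcal C$ there is abelian, has dimension $q$, and is stable under $\sigma$ and $\theta$. So it is the complexification of a maximal abelian subalgebra of $\mathfrak u$, and hence a Cartan subalgebra. The nearby fibres are also Cartan subalgebras. They are uniquely of the form $e^{\operatorname{ad}\xi(z)}\mathfrak c$, with $\xi(z)\in\mathfrak c^\perp$ small and holomorphic. By uniqueness $\xi$ is equivariant. Therefore $Y=e^{\operatorname{ad}\xi}\mu_0$, where $\mu_0$ is a symmetric representative of $\Omega_0$.

In this frame the stalk of $\mathcal Q$ at $0$ is
$$\bigoplus_{m_\alpha\geqslant3}\bigl(z^2\mathcal O/z^{m_\alpha}\mathcal O\bigr)\,\mathfrak g_\alpha .$$
The involution acts by $-\theta$ on the terms with $z^2$ and by $\theta$ on those with $z^3$. If some $m_\alpha\geqslant4$, one of these two layers contains an invariant. Otherwise only the first layer is present, and it contains an invariant exactly when $\theta$ is not the identity on it. Thus the stalk contributes to (7) exactly when $\Omega_0$ is degenerate. The point $\infty$ is treated in the same way. ∎

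**Theorem 4.** *Let $f\in\mathcal F$ and $\Delta_f\not\equiv0$. Then $f\in\Sigma$ if and only if $f$ satisfies (5), has a chain, and at least one of the following holds:*

(a) *$\Delta_f$ has a nonzero imaginary root;*

(b) *$f$ has a non-regular germ at a point of the open first quadrant;*

(c) *some chain contains a non-regular germ;*

(d) *some chain begins or ends with a degenerate class.*

*Proof.* By symmetry, it suffices in Theorem 3 to consider $z$ in the closed first quadrant. On the imaginary axis $Y(z)$ is semisimple, so it is non-regular exactly at the zeros of $\Delta_f$. This proves necessity. Conversely, Theorem 1 realizes the chain and the germ in question by a point of $P$. That point is critical by Theorem 3. ∎

The local conditions are easy to check when only one pair of roots $\pm\alpha$ vanishes at a zero $z_0$ of $\Delta_f$. The centralizer of the semisimple part of the value at $z_0$ then has a three-dimensional derived algebra. By the implicit function theorem, every germ is conjugate to $\zeta(z)+L(z)$, with $\zeta$ in the centre of this centralizer and $L$ in the derived algebra. Up to a unit, $\Delta_f=\det L$. Consequently:

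- A non-regular complex germ exists exactly when the zero is multiple.
- At a simple positive zero, a class can be continued exactly when $\alpha$ is not compact imaginary. Its continuations are its Cayley transforms in $\alpha$.
- At a double positive zero, the only non-regular continuation of a class is the analytic continuation of $\mu$ inside its Cartan subalgebra.

## 4. Diagrams of the tops of $so(3,2)$ and $sl(n,\mathbb R)$

Both algebras are split. The invariants are therefore polynomials in $x=z^2$, which we use as the coordinate.

Let $\mathfrak g=so(3,2)$. An element of $\mathfrak k$ is a pair $(\mathbf M,m)$. It acts on $\mathbb R^3$ by $\mathbf v\mapsto\mathbf M\times\mathbf v$ and on $\mathbb R^2$ as $m$ times the rotation by $\pi/2$. An element of $\mathfrak p$ is a pair of columns in $\mathbb R^3$. Take $A=(a_1\mathbf e_1,a_2\mathbf e_2)$ with $a_1\geqslant a_2>0$, and let $S=(\boldsymbol\alpha,\boldsymbol\beta)$ have singular values $a>b>0$. System (1) then describes a spherical top interacting with a rotator and has four degrees of freedom.

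Put $\mathbf v_1=\boldsymbol\alpha+xa_1\mathbf e_1$ and $\mathbf v_2=\boldsymbol\beta+xa_2\mathbf e_2$. Summing principal minors gives $\det(y-Y)=y(y^4-2Dy^2+\psi)$, where
$$\begin{aligned}2D&=|\mathbf v_1|^2+|\mathbf v_2|^2-x(|\mathbf M|^2+m^2),\\ \psi&=|xm\mathbf M+\mathbf v_1\times\mathbf v_2|^2-x(\mathbf M\cdot\mathbf v_1)^2-x(\mathbf M\cdot\mathbf v_2)^2.\end{aligned} \tag{8}$$
The four integrals are the middle coefficient of the quadratic $D$ and the three middle coefficients of the quartic $\psi$. Put $R=D^2-\psi$. Then $\Delta_f$ is proportional to $\psi R$. The polynomials $D,\psi,R$ are positive at $x=0$, and $D,\psi$ have positive leading coefficients.

Call a root $x_0>0$ of $R$ *exceptional* if
$$R'(x_0)=0,\qquad R''(x_0)>0,\qquad D(x_0)<0,$$
and $R$ has no other root on the largest interval around $x_0$ where $\psi>0$.

**Theorem 5.** *A value of the integrals (8) is attained if and only if*
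$$D\geqslant0,\qquad\psi\geqslant0,\qquad R\geqslant0\qquad\text{for all }x\leqslant0. \tag{9}$$
*An attained value is critical if and only if $\psi$ has a multiple root, or $R$ has a multiple root that is not exceptional, or $\deg R\leqslant1$.*

*Proof.* Conditions (9) say that all eigenvalues $y$ are real for $x\leqslant0$. So the first assertion follows from Theorem 2.

We check the conditions of Theorem 4. A negative root of $\psi$ or $R$ is multiple by (9), and such roots give (a). No root of $\mathfrak g$ vanishes at $z=0$. At $\infty$ at most one pair vanishes, and its order is $4-\deg R$. This pair is not compact, since it belongs to the subalgebra $sl(2,\mathbb R)$ of the centralizer of $A$. Thus (d) means $\deg R\leqslant1$.

For (b) and (c) we identify $\mathfrak g$ with $sp(4,\mathbb R)$. A lift $X$ then has characteristic polynomial $u^4-Du^2+R/4$, so that
$$4\det X=R,\qquad 4(X^2-D/2)^2=\psi. \tag{10}$$
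An element is non-regular exactly when it has an eigenspace of dimension at least two. In that case either $\dim\ker X\geqslant2$ or $X^2=D/2$. By (10), a non-regular germ can occur only at a multiple root of $R$ or of $\psi$, respectively.

Let $\langle\,,\rangle_s$ be the symplectic form, and attach to $X$ the quadratic form $Q(v)=\langle v,Xv\rangle_s$. The group $G_{\mathbb R}$ contains anti-symplectic maps. By Williamson's classification [17], an interval with $D<0$, $\psi>0$, $R>0$ therefore carries two classes, with $Q$ *definite* and with $Q$ *indefinite*. Every other interval carries one class.

*Multiple roots of $\psi$.* Every factorization $\psi=4\psi_1\psi_2$ gives the lift
$$X=\begin{pmatrix}0&E\\C&0\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad C=\begin{pmatrix}\psi_2&D/2\\D/2&\psi_1\end{pmatrix}. \tag{11}$$
If it is real, its form $Q$ is indefinite, because $E$ is. At a multiple root $x_0$ of $\psi$ take $\psi_1=x-x_0$. Then $X(x_0)^2$ is a scalar, so $X(x_0)$ is non-regular. This gives (b) if $x_0$ is not real and (c) if $x_0>0$.

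From now on all roots of $\psi$ are simple. Denote by $X^0$ the lift (11) with $\psi_1=1$.

*Multiple roots of $R$.* Let $x_0$ be a root of $R$ of multiplicity $e$ with $D(x_0)\ne0$. The last condition is automatic for $e\geqslant2$, since otherwise $\psi=D^2-R$ would have a multiple root. The roots $\nu_1,\nu_2$ of $\nu^2-D\nu+R/4$ are holomorphic in $t=x-x_0$. Number them so that $\nu_1(x_0)=D(x_0)$ and $\nu_2$ has a zero of order $e$. With $j=\lfloor e/2\rfloor$, we have the germs
$$X^\pm=\begin{pmatrix}0&1\\ \nu_1&0\end{pmatrix}\oplus\pm t^j\begin{pmatrix}0&1\\ \nu_2t^{-2j}&0\end{pmatrix}\in sl_2\oplus sl_2. \tag{12}$$
They are non-regular for $e\geqslant2$. This gives (b) when $x_0$ is not real.

Let $x_0>0$ and $e\geqslant2$. On a side of $x_0$ where $D<0<R$, the germ $X^\pm$ is definite exactly when $\pm t^j>0$. We can choose the sign so that it is indefinite on all such sides, unless $e=2$, $R''(x_0)>0$ and $D(x_0)<0$. Indeed, there is only one such side for $e=3$, and $j$ is even for $e=4$. Together with $X^0$ at the other zeros, this germ forms a chain, and (c) holds.

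In the remaining case $X^\pm$ is definite on exactly one side, which we can choose. If $x_0$ is not exceptional, let $x_1$ be an adjacent root of $R$ on the same interval of positivity of $\psi$. Between $x_0$ and $x_1$, ends included, $D^2=R+\psi>0$. Hence $D<0$ there, and in particular $x_1>0$. The multiplicity of $x_1$ is 1 or 2.

At both $x_0$ and $x_1$ take the germ (12) that is definite on the side facing the other point. On the outer sides, either the germ is indefinite or $R<0$. So $X^0$ completes the chain, and again (c) holds.

*Exceptional roots.* Suppose that all multiple roots of $R$ are exceptional. Then (a) and (b) fail. Assume that a chain has a non-regular germ. Its centre is an exceptional root $x_0$.

Spectral projections split this germ into two symplectic blocks. The first is elliptic. The second vanishes at $x_0$, so it equals $tL(t)$, where $L(0)$ is elliptic because $R''(x_0)>0>D(x_0)$. The germ is therefore definite on one side of $x_0$.

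Follow this side to the next zero $x_1$ of $\psi R$. It exists and is positive, because $D$ stays negative until then, whereas $D>0$ at $0$ and for large $x$. Since $x_0$ is exceptional, $x_1$ is a root of $\psi$.

Let $X$ be the value of the germ of the chain at $x_1$, and put $X'=X^2-D(x_1)/2$. The form $Q$ of $X$ is semidefinite, being a limit of definite forms. By (10), $X'^2=0$, so
$$Q(X'v)=\langle v,XX'^2v\rangle_s=0\quad\text{for all }v.$$
Thus $X'v$ lies in the kernel of $Q$, which is $\ker X$. So $XX'=0$, the minimal polynomial of $X$ has degree at most three, and $X$ is non-regular.

Hence $x_1$ is a multiple root of $\psi$ or of $R$. The former is excluded by assumption. The latter, together with $\psi(x_1)=0$, implies the former. This contradiction shows that (c) fails. ∎

The obstruction in the last step is Krein's: eigenvalues of the same signature cannot collide and leave the imaginary axis.

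We now specialize to the Kowalevski case $a_1=a_2=1$. The linear integral is $M_3+m$, and the coefficient of $x^3$ in $R$ is $-(M_3+m)^2$. Fix $M_3+m=\sqrt2\lambda$. The conditions $|\boldsymbol\alpha|=a$, $|\boldsymbol\beta|=b$, $\boldsymbol\alpha\cdot\boldsymbol\beta=0$ define a transversal that meets every orbit of the symmetry. Put
$$\sqrt2\,\mathbf M=(2\omega_1,2\omega_2,\omega_3+\lambda),\qquad\sqrt2\,m=\lambda-\omega_3.$$
This is the gyrostat in a double field [3]. Let $h,k,g$ be the constants of its integrals, normalized as in [5], and put $p^2=a^2+b^2$, $r^2=a^2-b^2$. Expansion of (8) gives
$$\begin{aligned}D&=x^2-\bigl(h+\tfrac12\lambda^2\bigr)x+\tfrac12p^2,\\ R&=-2\lambda^2x^3+(k+2\lambda^2h)x^2+\bigl(2g-p^2h-\tfrac12p^2\lambda^2\bigr)x+\tfrac14r^4.\end{aligned}$$
Time reversal exchanges the levels $\pm\lambda$, so Theorem 5 applies to each level separately.

For $\lambda=0$, the polynomial $\psi$ is the one so denoted in [1]. In the notation of that paper, the sheet $\Sigma_1$ is $\deg R\leqslant1$, and the sheets $\Sigma_3,\Sigma_4$ correspond to multiple roots of $\psi$. By Theorem 5, the critical values on these three sheets are exactly the points satisfying (9).

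On the sheet $\Sigma_2$ we have $R=(r^2/2-cx/r^2)^2$ with $c=p^2h-2g$. Conditions (9) become
$$x^2-(h-c/r^2)x+b^2\geqslant0,\qquad x^2-(h+c/r^2)x+a^2\geqslant0\qquad(x\leqslant0).$$
They are equivalent to
$$b^2h-br^2\leqslant g\leqslant a^2h+ar^2.$$
The double root $r^4/(2c)$ is exceptional exactly when $2p^2c^2-2hcr^4+r^8<0$. These are the bounds and the excluded gap of Theorem 6 of [1]. In particular, $\Sigma$ can be smaller than the attained part of the discriminant set.

For $sl(n,\mathbb R)$ there is no such gap. Here $A$ and $S$ are symmetric matrices and $M$ is skew-symmetric. Suppose that $A$ and $B$ have simple spectra, and put $F(x,y)=\det(y-Y)$. The space $\mathcal F$ consists of the real polynomials
$$F=y^n+f_2(x)y^{n-2}+\dots+f_n(x),\qquad\deg f_j\leqslant j,$$
with $F(0,y)=\det(y-B)$ and with leading homogeneous part $\det(y-xA)$. For $n=3$ the free coefficients are the integrals of an asymmetric rigid body in a quadratic potential [7].

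**Theorem 6.** *A polynomial $F\in\mathcal F$ is attained if and only if all its roots $y$ are real for every $x\leqslant0$. An attained $F$ is a critical value if and only if the curve $F=0$ has a singular point in $\mathbb C^2$.*

*Proof.* The first assertion is Theorem 2. There are no degenerate classes. If $Y(z_0)$ is non-regular with $z_0\ne0$, some matrix $y_0-Y(z_0)$ has corank at least two. Then $(z_0^2,y_0)$ is a singular point of the curve.

Conversely, let the curve have a singular point over $x_0$. Then $x_0\ne0$, because $B$ has simple spectrum. If $x_0<0$, condition (a) holds.

Otherwise let $\mathcal O_0$ be the ring of convergent power series at $x_0$, with real coefficients if $x_0>0$. Let $\mathcal A'$ be the normalization of $\mathcal A=\mathcal O_0[y]/(F)$. It is a free $\mathcal O_0$-module of rank $n$, and multiplication by $y$ on it is a germ of a lift.

If this germ were regular, Nakayama's lemma would make $\mathcal A'$ a cyclic $\mathcal A$-module. It would then be isomorphic to $\mathcal A$, so $\mathcal A'\subset\operatorname{End}_{\mathcal A}\mathcal A'=\mathcal A$, and the curve would be smooth over $x_0$. Hence the germ is non-regular. For non-real $x_0$ this gives (b).

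For $x_0>0$, note that real matrices with the same simple spectrum are conjugate under $G_{\mathbb R}=PGL(n,\mathbb R)$. Each interval therefore carries one class. Our germ, with companion matrices at the other zeros, forms a chain, and (c) holds. ∎
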